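\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,booktabs,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\bL}{\mathbf L}
\newcommand{\tL}{\widetilde{\mathbf L}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\newcommand{\Co}{\mathrm{Co}_0}
\newcommand{\HH}{\mathrm H}
\newcommand{\OO}{\mathrm O}
\DeclareMathOperator{\rank}{rank}

\title{Finite symplectic groups on manifolds of type $\mathrm{K3}^{[n]}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge2$, we determine the finite groups of symplectic automorphisms of irreducible holomorphic symplectic manifolds of type $\Kn$. We also decide which of these actions deform to natural actions on Hilbert schemes of points.
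\end{abstract}

\maketitle

\section{Introduction}

Beauville~\cite{Bea} shows that the Hilbert scheme $Y^{[n]}$ of $n\ge 2$ points on a K3 surface $Y$ is an irreducible holomorphic symplectic manifold of dimension $2n$. Its K\"ahler deformations are the manifolds \emph{of type $\Kn$}.

Our main result extends Mukai's theorem on K3 surfaces~\cite{Muk} to each of these deformation types.

\begin{theorem}\label{thm:groups}
Let $n\ge2$. A finite group acts faithfully by symplectic automorphisms on some manifold of type $\Kn$ if and only if it is isomorphic to one of the following:
\begin{enumerate}
\item[(a)] a subgroup of the Mathieu group $M_{23}$ with at least four orbits on $24$ points, which has no element of order $15$ if $n\equiv1\bmod5$, none of order $14$ if $n\equiv1\bmod7$, and none of order $11$ if $n\equiv1\bmod11$;
\item[(b)] for $n\equiv2\bmod3$, a subgroup of $3^4{:}A_6$ or of $3^{1+4}{:}2.2^2$;
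\item[(c)] for $n\equiv3,4\bmod5$, a subgroup of $5^{1+2}{:}4$.
\end{enumerate}
\end{theorem}

The groups in (b) and (c) are the subgroups of the Conway group $\Co$ described in Theorem~\ref{thm:HM}. In particular, the list depends only on $n$ modulo $1155$.

The case $n=2$ is due to H\"ohn and Mason~\cite{HM19}, and $n=3$ was treated by Billi, Muller and Wawak~\cite{BMW}, in both cases with the help of a computer. For arbitrary $n$, Mongardi~\cite{Mon16} embedded the groups into $\Co$ and classified the coinvariant lattices in prime order. He and Huybrechts~\cite{Huy} gave a condition under which a subgroup of $\Co$ acts for \emph{some} $n$. Mongardi conjectured that this condition is also necessary, which was recently proved by Fu, Wang and Zheng~\cite{FWZ2}; they report an independent unpublished proof by Brandhorst and Muller. These results describe the union of the lists over all $n$. Theorem~\ref{thm:groups} gives the list in each dimension.

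A pair $(X,G)$ is called \emph{standard} if it is deformation equivalent to $(Y^{[n]},G)$, where the action comes from a symplectic action on the K3 surface $Y$. Kamenova, Mongardi and Oblomkov proved that symplectic involutions are standard, and that a general pair is standard as soon as its action on the Mukai lattice is that of a standard pair~\cite{KMO1,KMO2}. We show that the coinvariant lattice alone decides the question.

\begin{theorem}\label{thm:standard}
Let $G$ be a finite group of symplectic automorphisms of a manifold $X$ of type $\Kn$. Let $r$ be the rank of the coinvariant lattice $\HH^2(X,\IZ)_G$, and $\ell$ the length of its discriminant group. Then $(X,G)$ is standard if and only if $r\le19$ and $r+\ell\le22$. The first inequality implies the second, except for two lattices of rank $18$ and $19$, which occur exactly when $n\equiv2\bmod3$.
\end{theorem}

Thus, for $n\not\equiv2\bmod3$, every action is standard unless $r$ takes the maximal value $20$. Both theorems rest on the following criterion, where $\bL$ is the second cohomology lattice of a manifold of type $\Kn$.

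\begin{theorem}\label{thm:criterion}
A finite subgroup $G\subset\OO(\bL)$ is induced by a group of symplectic automorphisms of a manifold of type $\Kn$ if and only if $\bL_G$ is negative definite, has no vector of square $-2$, and all its primitive vectors have divisibility $1$ in $\bL$.
\end{theorem}

The sufficiency is Mongardi's argument in \cite[\S4]{Mon16}. The necessity is new. It implies Mongardi's conjecture, and its proof uses neither \cite{FWZ2} nor the classifications for $n=2,3$. It does use the triviality of the action on the discriminant group~\cite{FWZ1}, and the tables of H\"ohn and Mason on the Leech lattice~\cite{HM16,HM19}.

As in \cite{Mon16,FWZ2}, we obtain a contradiction by producing a wall from a short vector in a discriminant class. We first reduce to $p$-groups. For odd $p$, the short vector mostly comes from Rogers' sphere packing bounds, a technique applied to coinvariant lattices by Giovenzana, Grossi, Onorati and Veniani~\cite{GGOV}. For $p=2$, we analyse the cyclic groups by hand and pass to larger groups by averaging.

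Section~\ref{sec:prel} collects notation and known results. Theorems~\ref{thm:criterion}, \ref{thm:groups} and~\ref{thm:standard} are proved in Sections~\ref{sec:criterion}, \ref{sec:groups} and~\ref{sec:standard}, in this order.

\section{Preliminaries}\label{sec:prel}

\subsection{Lattices}

For an even lattice $L$, we write $L^\vee$ for its dual, $L^\sharp=L^\vee/L$ for its discriminant group, and $\ell(L^\sharp)$ for the minimal number of generators of $L^\sharp$. The lattice $L(k)$ is $L$ with the form multiplied by $k$. We put $L_\IR=L\otimes\IR$ and $L_p=L\otimes\IZ_p$. The \emph{divisibility} $(x,L)$ of $x\in L$ is the positive generator of the ideal of all products $(x,y)$ with $y\in L$. Root lattices are positive definite, and $U$ is the hyperbolic plane. For $G\subset\OO(L)$, the invariant and coinvariant lattices are $L^G$ and $L_G=(L^G)^\perp$.

The following facts from \cite[\S1]{Nik1} are used without comment. If $K$ is a primitive nondegenerate sublattice of an even unimodular lattice $L$, then the orthogonal projection $L\to K^\vee$ is surjective, and $K$ and $K^\perp$ have opposite discriminant forms. A finite group $G\subset \OO(L)$ acts trivially on $(L_G)^\sharp$, which is killed by $|G|$.

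We say that an even $\IZ_p$-lattice \emph{represents $m$ well} if it has a vector of square $m$ and divisibility~$1$.

\begin{lemma}\label{lem:local}
Let $J$ be the unimodular Jordan component of an even $\IZ_p$-lattice $T$, and let $m\in2\IZ_p$.
\begin{enumerate}
\item If $T$ contains $U$, then it represents $m$ well. This is the case if $\rank J\ge3$.
\item If $p$ is odd and $J$ is anisotropic of rank $2$, then $T$ represents $m$ well if and only if $p\nmid m$.
\item If $p$ is odd, $\rank J=1$, and $T$ has a vector of square $4$, then $T$ represents $m$ well if and only if $m$ is a nonzero square modulo $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item is standard. A vector has divisibility $1$ exactly when its component in $J$ is not in $pJ$. By Hensel's lemma, for odd $p$, the number $m$ is therefore represented well if and only if it is, modulo $p$, the square of a nonzero vector of $J/pJ$.
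\end{proof}

\subsection{Torelli theorem}

Put
\[
\bL=U^3\oplus E_8(-1)^2\oplus\langle2-2n\rangle,\qquad \tL=U^4\oplus E_8(-1)^2 .
\]
If $X$ is of type $\Kn$, then $\HH^2(X,\IZ)\cong\bL$. Markman~\cite[\S9]{Mar} identifies this lattice with $v^\perp\subset\tL$, where $v$ is primitive and $v^2=2n-2$, in a way which is canonical up to $\OO(\tL)$. For a finite group $G\subset\OO(\tL)$ fixing $v$, consider the condition
\begin{equation}\label{eq:W}\tag{W}
\text{no nonzero $a\in\tL\cap(\IQ v+\IQ\tL_G)$ satisfies $a^2\ge-2$ and $0\le(a,v)\le v^2/2$.}
\end{equation}

\begin{theorem}[{\cite[\S\S3--4]{Mon16}, \cite[Theorem~1.1]{FWZ1}}]\label{thm:torelli}
Let $G$ be a finite group of symplectic automorphisms of a manifold $X$ of type $\Kn$. Then $G$ acts faithfully on $\HH^2(X,\IZ)$ and trivially on its discriminant group, so the action extends to $\tL$ and fixes $v$. The lattice $\tL_G=\HH^2(X,\IZ)_G$ is negative definite, and \eqref{eq:W} holds.

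Conversely, let $G\subset\OO(\tL)$ be a finite group fixing $v$, such that $\tL_G$ is negative definite and \eqref{eq:W} holds. Then its action on $v^\perp$ is induced by symplectic automorphisms of a manifold of type $\Kn$.
\end{theorem}

Condition~\eqref{eq:W} comes from the description of the K\"ahler cone in \cite{BM,BHT,Mon15}; for this formulation, see \cite[\S2.3]{FWZ2}. The statement on the discriminant group appears in \cite{Mon16}, and a gap in its proof is repaired in \cite{FWZ1}.

\begin{lemma}\label{lem:equiv}
Let $\bL=v^\perp\subset\tL$, and let $G\subset\OO(\bL)$ be finite. If all primitive vectors of $\bL_G$ have divisibility $1$ in $\bL$, then $G$ acts trivially on $\bL^\sharp$. If $G$ acts trivially on $\bL^\sharp$, then the following are equivalent:
\begin{enumerate}
\item all primitive vectors of $\bL_G$ have divisibility $1$ in $\bL$;
\item $\IZ v\oplus\bL_G$ is primitive in $\tL$;
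\item $(v,\tL^G)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (1) says that $\bL_G$ is primitive in $\bL^\vee$. Dually, the projection $\bL\to(\bL_G)^\vee$ is surjective. Every class in $\bL^\sharp$ then has a representative orthogonal to $\bL_G$, which is fixed by $G$. The equivalences follow from $\bL^\vee=\tL/\IZ v$ and $(\tL^G)^\vee=\tL/\bL_G$.
\end{proof}

\subsection{Leech lattice}

Let $\Lambda$ be the positive definite Leech lattice, which has minimal norm $4$, and let $\Co=\OO(\Lambda)$. For $G\subset\Co$, put $\alpha(G)=\rank\Lambda^G-\ell((\Lambda^G)^\sharp)$. Mongardi's conjecture states that $\alpha(G)>0$ for the groups arising from the next result.

\begin{proposition}\label{prop:leech}
In the situation of Theorem~\ref{thm:torelli}, there is an embedding $G\subset\Co$ with a $G$-equivariant isometry $\tL_G(-1)\cong\Lambda_G$. In particular, $\rank\Lambda^G\ge4$.
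\end{proposition}

The argument goes back to Gaberdiel, Hohenegger and Volpato~\cite{GHV}, see also \cite{Huy,Mon16}. It was completed by Marquand and Muller~\cite[Corollary~4.19]{MM} and by Zheng~\cite[Lemma~1.1]{Zhe}.

Table~\ref{tab:classes} is extracted from \cite[Table~1]{HM19}. It lists all classes of elements $g\ne1$ whose order is a power of a prime $p$, such that $\rank\Lambda^g\ge4$ and $\alpha(g^p)>0$. The names are ours. The classes in it with $\alpha(g)=0$ are 2b, 2c, 4b, 4c, 8b and 3c.

\begin{table}[ht]
\centering
\caption{Classes of prime power order in $\Co$.}\label{tab:classes}
\begin{tabular}{llrl@{\qquad}llrl}
\toprule
 & Frame shape & $\rank\Lambda^g$ & $(\Lambda^g)^\sharp$ & & Frame shape & $\rank\Lambda^g$ & $(\Lambda^g)^\sharp$\\
\midrule
2a & $1^82^8$ & 16 & $2^8$ & 3a & $1^63^6$ & 12 & $3^6$\\
2b & $2^{12}$ & 12 & $2^{12}$ & 3b & $3^9/1^3$ & 6 & $3^5$\\
2c & $2^{16}/1^8$ & 8 & $2^8$ & 3c & $3^8$ & 8 & $3^8$\\
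4a & $1^42^24^4$ & 10 & $2^24^4$ & 9a & $1^39^3/3^2$ & 4 & $3^29^1$\\
4b & $2^44^4$ & 8 & $2^44^4$ & 5a & $1^45^4$ & 8 & $5^4$\\
4c & $2^64^4/1^4$ & 6 & $2^24^4$ & 5b & $5^5/1^1$ & 4 & $5^3$\\
8a & $1^22^14^18^2$ & 6 & $2^14^18^2$ & 7a & $1^37^3$ & 6 & $7^3$\\
8b & $2^34^18^2/1^2$ & 4 & $2^14^18^2$ & 11a & $1^211^2$ & 4 & $11^2$\\
\bottomrule
\end{tabular}
\end{table}

For $g$ of class 2a, 3a and 3c, the lattice $\Lambda_g$ is $E_8(2)$, the Coxeter--Todd lattice $K_{12}$, and $A_2\otimes E_8$, respectively (see \cite[Chapter~4]{CS} and \cite[\S5]{Mon16}). For $g$ of class 4b, the lattice $\Lambda^g$ is entry 21 of \cite[Table~1]{HM16}, whose genus consists of $D_4(2)^2$ alone.

We embed $M_{23}$ in $\Co$ as a group of permutations of the $24$ standard coordinates which fix the first one.

\begin{theorem}[{\cite[Table~1]{HM16}, \cite[\S3]{HM19}}]\label{thm:HM}
Let $G\subset\Co$ be the pointwise stabilizer of $\Lambda^G$, with $\rank\Lambda^G\ge4$ and $\alpha(G)>0$. Then $G$ is conjugate to a subgroup of $M_{23}$, or to one of the following groups, all of which have $\alpha=1$.
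\[
\begin{array}{c|ccccc}
G & G_1=3^{1+4}{:}2 & G_2=3^{1+4}{:}2.2 & G_3=3^{1+4}{:}2.2^2 & G_4=3^4{:}A_6 & G_5=5^{1+2}{:}4\\ \hline
\rank\Lambda^G & 6&5&4&4&4\\
\det\Lambda^G & 3^5 & 2\cdot3^4 & 2^2\cdot3^3 & 3^4 & 5^3
\end{array}
\]
\end{theorem}

Here $G_1\subset G_2\subset G_3$. We have $\Lambda^{G_1}\cong E_6^\vee(3)$, in which $\Lambda^{G_2}$ and $\Lambda^{G_3}$ are the orthogonal complements of one root and of two orthogonal roots of $E_6$. The lattices $\Lambda^{G_4}$ and $\Lambda^{G_5}$ are Curtis' $\mathcal S$-lattices $2^93^6$ and $2^53^{10}$~\cite{Cur}, and both contain vectors of square~$4$.

\subsection{Sphere packings and coverings}

A positive definite lattice $S$ of rank $r$ and minimal norm at least $4$ has center density at least $1/\sqrt{\det S}$. Rogers' bound~\cite{Rog}, in the numerical form of \cite[Table~1.2]{CS}, therefore gives
\begin{equation}\label{eq:rogers}
1/\sqrt{\det S}\le b_r,\qquad b_{12}<0.066,\quad b_{16}<0.118,\quad b_{18}<0.187,\quad b_{20}<0.325.
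\end{equation}

Let $\kappa(S)$ be the square of the covering radius of $S$. By \cite[Chapter~4]{CS},
\[
\kappa(E_8)=1,\qquad\kappa(K_{12})=8/3,\qquad\kappa(D_k)=k/4\quad(k\ge4).
\]
For $k>4$, the deep holes of $D_k$ are the points of $(\frac12,\dots,\frac12)+\IZ^k$.

If $S$ is integral and $c$ is a coset of $S$ in $S^\vee$, let $\mu(c)$ be the least square of a vector in $c$. Put $\nu(S)=\max_c\mu(c)$, so that $\nu(S)\le\kappa(S)$. For $S=E_8(2)$, the number $\mu(c)$ is $0$, $1$ or $2$, and it is attained by $1$, $2$ or $16$ vectors, respectively.

Let $S_1\subset S$ be primitive, and let $Q$ be the projection of $S$ to the orthogonal complement of $S_1$. Reducing a vector of $S^\vee$ first modulo $Q$ and then modulo $S_1$ gives the second of the relations
\begin{equation}\label{eq:layer}
\det S=\det S_1\cdot\det Q,\qquad \nu(S)\le\nu(S_1)+\kappa(Q).
\end{equation}

\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:criterion}

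Suppose that $G$ satisfies the three conditions. By Lemma~\ref{lem:equiv}, it extends to $\tL$, and $\IZ v\oplus\bL_G$ is primitive. A vector violating \eqref{eq:W} would then lie in $\bL_G$ and have square $-2$. Hence Theorem~\ref{thm:torelli} applies.

Conversely, let $G$ act symplectically on $X$. By Theorem~\ref{thm:torelli} and Lemma~\ref{lem:equiv}, it remains to prove that $(v,\tL^G)=1$. We deduce this from a property of the Leech lattice.

\begin{proposition}\label{prop:short}
Let $G\subset\Co$ be a $p$-group with $\rank\Lambda^G\ge4$, such that $\alpha(H)>0$ for every proper cyclic subgroup $H$. Put $S=\Lambda_G$, and let $s\in S^\vee\setminus S$ satisfy $ps\in S$. Then $(S+\IZ s)\setminus S$ contains a vector of square at most $4$.
\end{proposition}

Assume that a prime $p$ divides $(v,\tL^G)$, and replace $G$ by a minimal subgroup with this property. Let $P\subset G$ be a Sylow $p$-subgroup. For $u\in\tL^P$, the sum of the translates of $u$ over $G/P$ lies in $\tL^G$ and has product $[G:P](u,v)$ with $v$. Thus $p$ divides $(v,\tL^P)$, and $G=P$.

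For a proper subgroup $H$, the form on $\tL^H$ is nonzero modulo $p$, by minimality. Since $(\tL^H)^\sharp$ is a $p$-group, its length is less than $\rank\tL^H$. After embedding $G$ into $\Co$ by Proposition~\ref{prop:leech}, this means $\alpha(H)>0$.

As $v/p\in(\tL^G)^\vee$, there is $s\in(\tL_G)^\vee$ with $v/p+s\in\tL$. Then $ps\in\tL_G$, and $s\notin\tL_G$ because $v$ is primitive. Proposition~\ref{prop:short} gives $y\in js+\tL_G$ with $y^2\ge-4$ and $0<j<p$. Changing the sign of $y$ if necessary, we may assume $j\le p/2$. The vector $a=jv/p+y\in\tL$ satisfies $0<(a,v)\le v^2/2$ and $a^2>-4$. Since $\tL$ is even, $a^2\ge-2$, contrary to \eqref{eq:W}.

The rest of the section proves Proposition~\ref{prop:short}. By its hypothesis, every $g\ne1$ in $G$ appears in Table~\ref{tab:classes}, and $\alpha(g)>0$ unless $g$ generates $G$.

\subsection{Passing to larger groups}

For $g\in\Co$ and a coset $c$ of $\Lambda_g$ in its dual, take the mean of $(x-gx)^2$ over the shortest vectors $x\in c$. Let $e(g)$ be the maximum of these means over all $c$. For example,
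\begin{equation}\label{eq:e}
e(g)\le4\kappa(E_8(2))=8\ \text{ in class 2a},\qquad e(g)\le3\kappa(K_{12})=8\ \text{ in class 3a}.
\end{equation}
The next lemma may be compared with the averaging of Voronoi inequalities in \cite[\S3.2]{FWZ2}.

\begin{lemma}\label{lem:average}
For any $G\subset\Co$, we have $\nu(\Lambda_G)\le\frac12\max_{g\in G}e(g)$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of shortest vectors in a coset $c$ of $\Lambda_G$ in its dual, and fix $g\in G$. Write $x=x_g+x'$, where $x_g\in(\Lambda_g)^\vee$ and $x'$ is fixed by $g$. For $x\in Z$, the set $Z\cap(x+\Lambda_g)$ consists of the vectors $x'+y$, with $y$ shortest in $x_g+\Lambda_g$. These sets partition $Z$, and $x-gx=x_g-gx_g$. So the mean of $(x-gx)^2$ over $Z$ is at most $e(g)$. On the other hand, $\sum_g gx=0$, whence $\sum_g(x-gx)^2=2|G|\mu(c)$ for all $x\in Z$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $H\subset G\subset\Co$ be $p$-groups, where $p\in\{2,3\}$. If $k=\rank\Lambda^H-\rank\Lambda^G$ is at most $2$, then $\nu(\Lambda_G)\le\nu(\Lambda_H)+k/4$.
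\end{lemma}

\begin{proof}
We may assume that $k>0$ and that $H$ is the pointwise stabilizer of $\Lambda^H$ in $G$. Choose $\gamma\in G\setminus H$ normalizing $H$, with $\gamma^p\in H$. By induction on $k$, we may assume $G=\langle H,\gamma\rangle$. Then $K=(\Lambda^H)_\gamma$ has rank $k$.

Let $Q$ be the projection of $\Lambda_G$ to $K_\IR$. As $(1-\gamma)\Lambda\subset\Lambda_G$, it contains $(1-\gamma)K^\vee$, which is $2K^\vee$ for $p=2$ and is isometric to $K^\vee(3)$ for $p=3$. Thus $\kappa(Q)\le\kappa(2K^\vee)$. By \eqref{eq:layer}, it suffices to prove $\kappa(2K^\vee)\le k/4$.

For $k=1$, this holds because $K$ has minimal norm at least $4$. For $k=2$, let $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ be a Gram matrix of $K$ with $0\le2b\le a\le c$, and let $d=ac-b^2$. Then $2K^\vee\cong K(4/d)$. The covering radius of $K$ is the circumradius of the triangle with squared sides $a$, $c$ and $a+c-2b$, so
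\[
\kappa(2K^\vee)=ac(a+c-2b)/d^2 .
\]
This is at most $2/a\le1/2$, since
\[
2d^2-a^2c(a+c-2b)=a^2c(c-a)+2abc(a-2b)+2b^4\ge0.\qedhere
\]
\end{proof}

\subsection{Odd primes}

Suppose first that $S=\Lambda_g$ for some $g\in G$. If $g$ has class 3c, then $S\cong A_2\otimes E_8$ contains $E_8(2)$, with projection $E_8(3/2)$ to its complement. So $\nu(S)\le7/2$ by \eqref{eq:layer}.

For the other classes, assume that all vectors in $(S+\IZ s)\setminus S$ have square at least $4$. Then $S+\IZ s$ has minimal norm at least $4$ and determinant $\det S/p^2$. Hence \eqref{eq:rogers} gives $p/\sqrt{\det S}\le b_r$, where $r=\rank S$. This fails in every case:
\[
\begin{array}{c|ccccccc}
g&\text{3a}&\text{3b}&\text{9a}&\text{5a}&\text{5b}&\text{7a}&\text{11a}\\ \hline
r&12&18&20&16&20&18&20\\
p/\sqrt{\det S}\ \ge&0.111&0.192&0.333&0.2&0.447&0.377&1
\end{array}
\]

For class 3b, every nonzero element of $(\Lambda_g)^\sharp$ has order $3$, so the argument shows that $\nu(\Lambda_g)<4$. For $x\in(\Lambda_g)^\vee$, the number $3x^2=(3x,x)$ is an integer, and it is even because $(3x)^2$ is even. Therefore
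\begin{equation}\label{eq:3b}
\nu(\Lambda_g)\le10/3\quad\text{in class 3b}.
\end{equation}

Suppose now that $\rank\Lambda_g<\rank S\le20$ for all $g\in G$, so that $G$ is not cyclic. The rank of $S$ is divisible by $p-1$, as is the dimension of any nontrivial irreducible rational representation of a $p$-group. This excludes $p=7$ and $p=11$.

For $p=5$, all nontrivial elements have class 5a and trace $4$. A subgroup of order $25$ would fix a subspace of dimension $(24+24\cdot4)/25$, which is not an integer.

For $p=3$, all nontrivial elements have class 3a or 3b. If 3b occurs, then \eqref{eq:3b} and Lemma~\ref{lem:step} give $\nu(S)\le10/3+1/2<4$. Otherwise, \eqref{eq:e} and Lemma~\ref{lem:average} give $\nu(S)\le4$. This proves Proposition~\ref{prop:short} for odd $p$.

\subsection{The prime two}

Now $2x^2=(2x,x)$ is an integer for all $x\in s+S$. It is therefore enough to show that
\begin{equation}\label{eq:goal}
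\nu(S)<9/2.
\end{equation}
We begin with cyclic groups.

\begin{lemma}\label{lem:two}
If $g$ has class 2a, 2b or 2c, then $\nu(\Lambda_g)\le4$.
\end{lemma}

\begin{proof}
Use the standard coordinates on $\Lambda$, in which the square of a vector is $\frac18\sum x_i^2$. Up to conjugation, $g$ changes the signs on a Golay word $D$ of weight $8$, $12$ or $16$. A vector in $(\Lambda_g)^\vee$ is the restriction to $D$ of a Leech vector, so its coordinates on $D$ are all odd or all even. The lattice $\Lambda_g$ contains $2\sum_{i\in D}e_i$, and $4e_i\pm4e_j$ for $i,j\in D$.

An odd vector can be reduced until all its coordinates are $\pm1$, except possibly for one equal to $\pm3$. Its square is then at most $3$. For an even vector, we can arrange that at most $8$ coordinates are congruent to $2$ modulo $4$. It then reduces to $4e_i$, or to a vector with at most $8$ nonzero coordinates, all equal to $\pm2$.
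\end{proof}

The three root lattices in the next proof also occur, in a related context, in \cite[\S3]{FWZ1}.

\begin{lemma}\label{lem:four}
If $g$ has class 4b or 4c, then $\nu(\Lambda_g)<9/2$. If $g$ has class 4a, then $\nu(\Lambda_g)\le3$ and $e(g)\le26/3$.
\end{lemma}

\begin{proof}
Put $E=\Lambda_{g^2}\cong E_8(2)$ and $K=\Lambda^{-g}$. Write $x=x_E+x_K$ according to $(\Lambda_g)_\IR=E_\IR\oplus K_\IR$, and let $P$ and $Q$ be the projections of $\Lambda_g$ to the two summands. For $x\in\Lambda_g$, the vector $(1+g)x\in E$ has square $2x_E^2\in4\IZ$. Hence $P$ and $Q$ are even lattices. Moreover,
\begin{equation}\label{eq:KQ}
2K^\vee\subset Q,\qquad 2Q^\vee\subset K\subset Q .
\end{equation}
The first inclusion follows by projecting $(1-g)\Lambda\subset\Lambda_g$, and the second is its dual.

If $g$ has class 4b, then so has $-g$. Thus $K\cong D_4(2)^2$ and $2K^\vee\cong D_4^2$. So $\kappa(Q)\le2$, and $\nu(\Lambda_g)\le4$ by \eqref{eq:layer}.

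Multiplication by $-1$ exchanges the classes 4a and 4c. For these, $\det\Lambda_g=\det K=2^{10}$. Hence $P$ is unimodular, while $Q$ has determinant $4$ and rank $k=6$ or $k=10$, respectively. By \eqref{eq:KQ}, $Q^\sharp\cong(\IZ/2)^2$, and this group has a nonzero element of integral square. So $Q$ has index $2$ in a unimodular lattice, which must be $\IZ^6$, $\IZ^{10}$ or $\IZ^2\oplus E_8$, and $Q$ is its even sublattice. In the last case $2Q^\vee\subset\Lambda$ would contain a vector of square $2$. We conclude that
\[
Q=D_k\subset\IZ^k,\qquad 2\IZ^k\subset K .
\]

Let $c$ be a coset of $\Lambda_g$ in its dual, and let $x\in c$. As $P$ is unimodular, $x_K\in Q^\vee$ if and only if $x_E\in P$, that is, if and only if $c$ contains a vector with $x_E=0$. In particular, if $x_K$ is a deep hole of $Q$, we can first achieve $x_E=0$ and then reduce modulo $2\IZ^k$. This gives $\mu(c)\le k/4$. For any other coset, $\mu(c)<k/4+2$. This settles class 4c.

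Let $g$ have class 4a. Comparing determinants, we get $K=2Q^\vee=2\IZ^6+\IZ(1,\dots,1)$, so $x_K\in K^\vee=\frac12D_6$. The number $w$ of non-integral coordinates of $x_K$ is even and depends only on $c$. Each vector of $x_K+Q$ is the $K$-component of exactly one coset of $E$ in $c$. Note that
\[
(x-gx)^2=4x^2-2x_E^2,
\]
which is at most $8$ on the shortest vectors of $c$ if $\mu(c)\le2$. We have $\mu(c)\le2$ if $w=6$ or $x_K\in Q$. Three cases remain, and in each of them we may assume $\mu(c)>2$.

If $w=2$, then $x_K+Q$ contains a vector of square $1/2$, so $\mu(c)\le5/2$. Since $x_K\notin Q^\vee$, all vectors of $c$ have $x_E^2\ge1$. The shortest ones thus satisfy $(x-gx)^2\le8$.

If $w=4$, then the squares in $x_K+Q$ are integers. This coset has $8$ vectors of square $1$ and $32$ of square $2$. Hence $\mu(c)=3$, and there are $8\cdot16$ shortest vectors with $x_E^2=2$. Since $x_E\neq0$ on $c$, all others have $x_E^2=1$, and there are at most $32\cdot2$ of them. The mean of $(x-gx)^2$ is at most $(128\cdot8+64\cdot10)/192=26/3$.

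If $x_K\in\IZ^6\setminus Q$, then the squares in $x_K+Q$ are odd, and $12$ of its vectors have square $1$. Hence $\mu(c)=3$, and there are $12\cdot16$ shortest vectors with $x_E^2=2$. All others have $x_E=0$. They lie in a single coset of $K$ in $\IZ^6$, which has at most $16$ vectors of square $3$. The mean is at most $(192\cdot8+16\cdot12)/208<26/3$.
\end{proof}

\begin{lemma}\label{lem:eight}
Let $g$ have class 8a or 8b, and put $m=10-\rank\Lambda^g$. Then $\nu(\Lambda_g)<3+m/4$.
\end{lemma}

\begin{proof}
The element $g^2$ has class 4a. Put $T=\Lambda^{g^2}$. Every vector of $T^\vee$ is the projection of a Leech vector whose other component has square at most $\nu(\Lambda_{g^2})\le3$. Thus $T^\vee$ has minimal norm at least $1$.

The previous proof, applied to $-g^2$, gives a lattice $D_{10}\subset T_\IR$ with $2\IZ^{10}\subset T\subset D_{10}$. In particular, $\IZ^{10}\subset T^\vee\subset\frac12\IZ^{10}$. As $g$ commutes with $-g^2$, it preserves $D_{10}$. It therefore acts on $\IZ^{10}$ as a signed permutation of order $2$. Its $(-1)$-eigenspace $W$ has dimension $m\in\{4,6\}$. The projection of $\Lambda_g$ to $W$ is $R=T^\vee\cap W$, and $\det R=2^9/2^{10}=1/2$. By \eqref{eq:layer}, it suffices to prove $\kappa(R)<m/4$.

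Let $b$ be the number of pairs of coordinates exchanged by $g$, so that $b\le\min(m,10-m)=4$. The lattice $R_0=\IZ^{10}\cap W$ has an orthogonal basis made of $b$ vectors $e_i\pm e_j$ and $m-b$ vectors $e_i$. It involves $m+b$ coordinates. The group $C=R/R_0\subset\frac12\IZ^{10}/\IZ^{10}$ is a binary code, of minimal weight at least $4$ by the bound on $T^\vee$. Determinants give $|C|^2=2^{b+1}$. So either $b=1$ and the support of $C$ has size $\sigma\ge4$, or $b=3$, $|C|=4$ and $\sigma\ge6$.

Let $y\in W$. The squared distance from $y$ to the coset of $R_0$ given by a word $z\in C$ is $\sum_i\operatorname{dist}(y_i,z_i/2+\IZ)^2$. Take the mean over $z$. A coordinate outside the support of $C$ contributes at most $1/4$. A coordinate in the support contributes at most $1/8$, with equality only if $y_i\in\frac12\IZ$. Hence
\[
\operatorname{dist}(y,R)^2\le(m+b)/4-\sigma/8\le m/4 .
\]

Suppose that $\operatorname{dist}(y,R)^2=m/4$. Then $b=3$ and $\sigma=6$, all four cosets have the same distance from $y$, and $y_i\in\frac12\IZ$ on the support. The support splits into three sets $B_1,B_2,B_3$ of size $2$, and the nonzero words are the unions $B_i\cup B_j$. Each $B_i$ is stable under the permutation underlying $g$. Since $m-b\le3$, one of them, say $B_1$, is an exchanged pair. Let $d_i$ be the change in the above sum when $z$ is changed from $0$ to $1$ on $B_i$. Equality of the four distances gives $d_i+d_j=0$ for $i\ne j$, hence $d_1=0$. But the two coordinates of $y$ on $B_1$ agree up to sign, so $d_1=\pm1/2$. This contradiction proves $\kappa(R)<m/4$.
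\end{proof}

We can now prove \eqref{eq:goal}. If $G$ contains an element $g$ of order $8$, then $\rank\Lambda^g-\rank\Lambda^G\le6-m\le2$. Lemmas~\ref{lem:eight} and~\ref{lem:step} give
\[
\nu(S)<3+m/4+(6-m)/4=9/2 .
\]
If $G$ is cyclic of order $2$ or $4$, we apply Lemma~\ref{lem:two} or Lemma~\ref{lem:four}. In the remaining case, all nontrivial elements of $G$ have class 2a or 4a. Then \eqref{eq:e} and Lemmas~\ref{lem:four} and~\ref{lem:average} give $\nu(S)\le13/3$. Proposition~\ref{prop:short} and Theorem~\ref{thm:criterion} are proved. \qed

\section{Proof of Theorem~\ref{thm:groups}}\label{sec:groups}

Theorem~\ref{thm:criterion} turns the existence of an action into a local problem.

\begin{proposition}\label{prop:local}
Let $G\subset\Co$, and suppose that $T=\Lambda^G$ has rank $t\ge4$. There is a symplectic action of $G$ on a manifold of type $\Kn$, with coinvariant lattice equivariantly isometric to $\Lambda_G(-1)$, if and only if $T_p$ represents $2-2n$ well for every prime $p$. In that case $\alpha(G)>0$, and $(\tL^G)_p\cong T(-1)_p$ for all $p$.
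\end{proposition}

\begin{proof}
The orthogonal complements of primitive embeddings $\Lambda_G(-1)\subset\tL$ are the even lattices $N$ of signature $(4,t-4)$ with the discriminant form of $T(-1)$. Such a lattice has the same rank and determinant as $T(-1)$, and the same signature modulo $8$. Hence $N$ exists, and $N_p\cong T(-1)_p$ for all $p$ \cite[Theorem~1.10.1 and Corollary~1.9.3]{Nik1}.

If the action exists, then $v$ has square $2n-2$ and divisibility $1$ in $N=\tL^G$, by Theorem~\ref{thm:criterion} and Lemma~\ref{lem:equiv}. This gives the local conditions. They imply that the form on $T$ is nonzero modulo every prime, that is, $\alpha(G)>0$.

Conversely, choose vectors $v_p\in N_p$ of square $2n-2$ and divisibility $1$. By the Hasse--Minkowski theorem, $N\otimes\IQ$ has a vector $v$ of square $2n-2$. For almost all $p$, it lies in $N_p$ and has divisibility $1$ there. For each remaining $p$, Witt's theorem gives an isometry $\varphi_p$ of $N\otimes\IQ_p$ with $\varphi_p(v_p)=v$. Replace $N$ by the lattice with completions $\varphi_p(N_p)$ at these primes and $N_p$ at the others. The genus is unchanged, and now $v\in N$ and $(v,N)=1$. Glue $N$ to $\Lambda_G(-1)$, and extend the action of $G$ by the identity on $N$. By Lemma~\ref{lem:equiv}, the action on $v^\perp\cong\bL$ satisfies the conditions of Theorem~\ref{thm:criterion}.
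\end{proof}

We check the local conditions for the two kinds of groups in Theorem~\ref{thm:HM}.

\subsection{Subgroups of the Mathieu group}

\begin{lemma}\label{lem:mathieu}
Let $G\subset M_{23}$ have $t\ge4$ orbits, and let $T=\Lambda^G$. Then $T_p$ contains $U$, unless $p=5$, $7$ or $11$ and $G$ has an element of order $15$, $14$ or $11$, respectively. In these cases $t=4$, and $T_p$ represents $2-2n$ well if and only if $n\not\equiv1\bmod p$.
\end{lemma}

\begin{proof}
The Leech vectors $(-3,1^{23})$ and $(5,1^{23})$ span a sublattice $B\subset T$ with Gram matrix $\left(\begin{smallmatrix}4&1\\1&6\end{smallmatrix}\right)$ and determinant $23$. The number $-23$ is a square in $\IZ_2$ and $\IZ_3$, so $B_p\cong U$ for $p=2,3$. It is not a square modulo $5$, $7$ or $11$, so $B_p$ is unimodular and anisotropic for these primes.

For odd $p$, we have $T_p\cong\bigoplus_i\langle l_i/8\rangle$, where the $l_i$ are the orbit lengths. The rank of the unimodular component $J$ is thus the number of orbits of length prime to $p$. If $p\ge13$, then $p\nmid|G|$, because an element of order $23$ has only two orbits. So $\rank J\ge4$.

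Let $p\in\{5,7,11\}$. If $\rank J\ge3$, then $T_p$ contains $U$. Otherwise $J\cong B_p$, and Lemma~\ref{lem:local}(2) applies. It remains to see when the second case occurs.

Elements of order $15$, $14$ and $11$ have cycle types $1^13^15^115^1$, $1^12^17^114^1$ and $1^211^2$. If $G$ contains one of them, its four cycles are the orbits of $G$, and $\rank J=2$ for the corresponding prime.

Conversely, suppose that only two orbits have length prime to $p$. One is the first coordinate; call the other $O$. As $t\ge4$, the group $G$ has a nontrivial Sylow $p$-subgroup $P$, of order $p$. This settles $p=11$. For $p=5$ and $p=7$, the group $P$ fixes $4$ and $3$ points, respectively, all in orbits of length prime to $p$. So $3$, respectively $2$, of them lie in $O$. The normalizer of $P$ in $G$ is transitive on these, by Sylow's theorem in a point stabilizer. It thus contains an element of order $3$, respectively $2$. This element centralizes $P$: for $p=5$ because $|\operatorname{Aut}P|=4$, and for $p=7$ because no element of order $7$ in $M_{23}$ is conjugate to its inverse. We obtain an element of order $15$, respectively $14$.
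\end{proof}

\subsection{Exceptional groups}

\begin{lemma}\label{lem:exceptional}
The groups $G_1,\dots,G_4$ satisfy the local conditions of Proposition~\ref{prop:local} if and only if $n\equiv2\bmod3$. The group $G_5$ satisfies them if and only if $n\equiv3,4\bmod5$.
\end{lemma}

\begin{proof}
Identify the $27$ minimal vectors of $E_6^\vee(3)$ in one discriminant class of $E_6$ with the lines on a cubic surface, blown up from the plane with exceptional curves $e_1,\dots,e_6$. The lines $e_5$ and $e_6$ are orthogonal to the roots $e_1-e_2$ and $e_3-e_4$, and the corresponding vectors have Gram matrix $\left(\begin{smallmatrix}4&1\\1&4\end{smallmatrix}\right)$. This lattice is therefore contained in $\Lambda^{G_i}$ for $i\le3$, and over $\IZ_2$ it is isometric to $U$.

Let $T=\Lambda^{G_i}$, and put $q=3$ for $i\le4$ and $q=5$ for $i=5$. For $p\ne q$, either $T_p$ is unimodular of rank at least $4$, or $p=2$ and $i\in\{2,3\}$. In both cases $T_p$ contains $U$. The unimodular component of $T_q$ has rank $\alpha(G_i)=1$, and $T$ has a vector of square $4$. By Lemma~\ref{lem:local}(3), the condition is that $2-2n$ be a nonzero square modulo $q$.
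\end{proof}

Now let $G$ act faithfully and symplectically on a manifold of type $\Kn$. By Propositions~\ref{prop:leech} and~\ref{prop:local}, $G$ is a subgroup of $\Co$ which satisfies the local conditions, and $\alpha(G)>0$. Apply Theorem~\ref{thm:HM} to the pointwise stabilizer of $\Lambda^G$. If it is conjugate into $M_{23}$, then $G$ has $\rank\Lambda^G\ge4$ orbits, and Lemma~\ref{lem:mathieu} gives (a). Otherwise, Lemma~\ref{lem:exceptional} gives (b) or (c). Conversely, the same two lemmas and Proposition~\ref{prop:local} show that the groups in (a), as well as $G_3$, $G_4$ and $G_5$ for the stated $n$, do act. So do their subgroups. \qed

\begin{corollary}
A symplectic automorphism of finite order $k$ exists on some manifold of type $\Kn$ exactly in the following cases: $k\le8$; $k\in\{9,12\}$ and $n\equiv2\bmod3$; $k=10$ and $n\equiv3,4\bmod5$; $k=11$, $14$ or $15$, and $n\not\equiv1$ modulo $11$, $7$ or $5$, respectively.
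\end{corollary}

\begin{proof}
All orders up to $8$ occur on K3 surfaces. By \cite[Table~1]{HM19}, the classes of order greater than $8$ with $\rank\Lambda^g\ge4$ and $\alpha(g)>0$ are six, of orders $9$, $10$, $11$, $12$, $14$ and $15$. Those of order $11$, $14$ and $15$ meet $M_{23}$. Those of order $9$, $10$ and $12$ do not, and their determinants show that they have the invariant lattices of $G_4$, $G_5$ and $G_3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:standard}}\label{sec:standard}

The coinvariant lattice of a standard pair is a negative definite primitive sublattice of the K3 lattice, which is unimodular of signature $(3,19)$. Hence $r\le19$ and $r+\ell\le22$.

For an arbitrary pair, embed $G$ in $\Co$ as before. The two inequalities then read $t=\rank\Lambda^G\ge5$ and $\alpha(G)\ge2$. By Proposition~\ref{prop:local} and Theorem~\ref{thm:HM}, if $t\ge5$, then either $G$ is conjugate into $M_{23}$, or it has the coinvariant lattice of $G_1$ or $G_2$. In the first case $\alpha(G)\ge2$, by Lemma~\ref{lem:mathieu}. In the second case $\alpha(G)=1$. Together with Lemma~\ref{lem:exceptional}, this proves the last assertion of the theorem.

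It remains to show that $(X,G)$ is standard if $G\subset M_{23}$ and $t\ge5$. Put $N=\tL^G$. We claim that there is a vector $u\in N$ with
\begin{equation}\label{eq:u}
u^2=0,\qquad(u,v)=1.
\end{equation}

We first solve \eqref{eq:u} in $N_p$. By Lemma~\ref{lem:mathieu} and Proposition~\ref{prop:local}, we can write $N_p=U\oplus N'$. Let $e,f$ be a hyperbolic basis of $U$, and write $v=xe+yf+w$ with $w\in N'$. If $x$ or $y$ is a unit, take $f/x$ or $e/y$. Otherwise, since $(v,N)=1$ by Theorem~\ref{thm:criterion}, there is $w'\in N'$ with $(w,w')=1$. The vector $e-\frac12(w')^2f+w'$ is isotropic, and its product with $v$ is a unit. Rescaling it gives a solution $u_p$.

Put $m=v^2$ and $K=v^\perp\cap N$. The vectors $k_p=mu_p-v\in K_p$ have square $-m$. The lattice $K$ has signature $(3,t-4)$, so it is indefinite of rank at least $4$. By strong approximation \cite[Chapter~9, Theorem~1.5]{Cas}, there is $k\in K$ with $k^2=-m$ and $k\equiv k_p\bmod mK_p$ for all $p\mid m$. Then $u=(k+v)/m$ lies in $N$ and satisfies \eqref{eq:u}.

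The vectors $u$ and $v$ span a hyperbolic plane in $\tL$, fixed pointwise by $G$. Its orthogonal complement is the K3 lattice, on which $G$ acts with a negative definite coinvariant lattice without vectors of square $-2$. By Nikulin~\cite[Theorem~4.3]{Nik2}, this action is induced by a symplectic action on a K3 surface $Y$. We obtain a $G$-equivariant isometry from $\tL$ to the Mukai lattice of $Y$, which sends $v$ to $(1,0,1-n)$.

In other words, there is a $G$-equivariant isometry $\HH^2(X,\IZ)\cong\HH^2(Y^{[n]},\IZ)$ which extends to the Mukai lattices. Pairs with this property are called numerically standard, and they are standard by the theorem of Kamenova, Mongardi and Oblomkov (see \cite[\S2]{KMO1} and \cite[\S2]{KMO2}). \qed

\end{document}
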